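\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\er{\mathbb R}
\def\en{\mathbb N}
\def\ce{\mathbb C}
\def\Fq{\mathbb F_q}
\def\E{\mathbb E}
\def\LL{\mathcal L}
\def\PP{\mathcal P}
\def\sgn{\operatorname{sgn}}
\def\supp{\operatorname{supp}}
\def\di{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\setsep}{;\,}

\title[Preduals of $\ell^1$ and simplex spaces]{A predual of $\ell^1$ not isomorphic to any simplex space}
\author{Claude}
\date{Autonomous unpublished manuscript}

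\begin{document}

\begin{abstract}
We construct a Banach space whose dual is isometric to $\ell^1$ and which is not isomorphic to the space of affine continuous functions on any Choquet simplex. Thus the theorem of Lazar and Lindenstrauss, by which every separable $L^1$-predual is $1$-complemented in a simplex space, cannot be improved to an isomorphism. The result holds for real and for complex scalars. The example is a simplicial function space without constants on a countable compact space. It is an iterated porcupine construction with signs governed by finite affine planes and Hadamard matrices.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space is an \emph{$L^1$-predual} if its dual is isometric to $L^1(\mu)$ for some measure $\mu$. The basic examples come from Choquet theory. A compact convex set $X$ is a simplex exactly when the space $A_c(X)$ of real affine continuous functions on $X$ is an $L^1$-predual, see \cite[\S19]{lacey}. We call such spaces \emph{simplex spaces}. By a theorem of Semadeni \cite{semadeni} they are precisely the real $L^1$-preduals whose unit ball has an extreme point. In this sense simplex spaces are the $L^1$-preduals which contain constants.

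The isometric theory distinguishes many classes of $L^1$-preduals, see \cite{lw}. For separable spaces much of this variety disappears up to isomorphism. Benyamini \cite{benyamini} proved that every separable $G$-space is isomorphic to a $C(K)$ space. This covers the spaces $C_0(L)$, the $M$-spaces and the spaces of functions which are odd with respect to an involution. On the other hand, Benyamini and Lindenstrauss \cite{bl} found a predual of $\ell^1$ which is not isomorphic to a complemented subspace of any $C(K)$. Their example is a simplex space (see also \cite{bacak}; an isomorphic predual with the same property is constructed in \cite{gasparis}). These results leave one comparison undecided: \emph{Is every separable $L^1$-predual isomorphic to a simplex space?}

There are reasons to expect a positive answer. Lazar and Lindenstrauss \cite[Section 5]{ll} proved that every separable real $L^1$-predual is isometric to a $1$-complemented subspace of a simplex space. Johnson and Zippin \cite{jz} proved that it is a quotient of the space of continuous functions on the Cantor set. Hence no property inherited by complemented subspaces can provide a counterexample. The distinctions known to us, such as Semadeni's theorem or Wulbert's non-selfadjoint complex $L^1$-predual \cite{wulbert}, are isometric. As far as we know, the question has remained open.

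We show that the answer is negative. Theorem~\ref{T:main} provides an explicit space $H$, with $H^*$ isometric to $\ell^1$, which is not isomorphic to $A_c(X)$ for any simplex $X$. The complex version and the version for non-unital simplex spaces follow in Corollary~\ref{C:variants}.

The idea comes from the work of Kalenda and Spurn\'y \cite{ks} on function spaces without constants. They start from the porcupine spaces of Stacey \cite{stacey}, in which spikes accumulate at averages of other spikes, and insert signs into the averaging conditions. They also point out that without constants a representing measure and its absolute value give rise to two different dilation operators. We iterate such a signed construction and play these two objects against each other. Our averages are taken over the lines of a finite affine plane, and lines through a common point carry orthogonal patterns of signs. In a simplex space one may pass to absolute values of the representing measures and so erase the signs. An isomorphism would carry the resulting overlapping positive averages back to $H$, where orthogonality leaves no room for them. Two further ingredients have classical models. The counting argument in Lemma~\ref{L:test} is a variant of the idea of \cite{bl}, and the stabilization of norms in Section~\ref{ss:moduli} is in the spirit of James \cite{james}.

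Section~\ref{sec:prel} contains the tools we need. In Section~\ref{sec:space} we define $H$ and prove its key combinatorial property. The main theorem is stated and proved in Section~\ref{sec:main}. The last section contains consequences and two questions.

\section{Preliminaries}\label{sec:prel}

All spaces are real, except in Section~\ref{sec:final}. For a set $I$ we write $e_i$, $i\in I$, for the unit vectors of $\ell^1(I)$. The brackets $\ip{\cdot}{\cdot}$ denote both the duality of $\ell^1(I)$ with $\ell^\infty(I)$ and the inner product of $\ell^2(I)$. The symbol $\E$ denotes the arithmetic mean over the finite set of values of the indicated indices.

Let $X$ be a simplex. A subspace $A\subset A_c(X)$ is called \emph{elementary} if there is a continuous affine surjection $\rho$ of $X$ onto a finite-dimensional simplex $\Delta$ such that $A=\{g\circ\rho\setsep g\in A_c(\Delta)\}$. Let $W$ be the set of vertices of $\Delta$. Then $A$ is identified with $\ell^\infty(W)$, and this identification preserves the norm, the order and the constants. Hence $A^*=\ell^1(W)$ and each $z\in A^*$ has an absolute value $\abs z\in A^*$. We regard the points of $W$ as positive functionals on $A$. The following fact is the corollary to \cite[Theorem 5.2]{ll}.

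\begin{fact}\label{F:ll}
If $X$ is a metrizable simplex, then $A_c(X)$ contains an increasing sequence of elementary subspaces with dense union.
\end{fact}

\begin{obs}\label{O:order}
Let $A\subset A'$ be elementary subspaces with vertex sets $W$ and $W'$.
\begin{enumerate}[$(a)$]
\item The restriction to $A$ of any $y\in W'$ is a convex combination of points of $W$.
\item If $z\in (A')^*$, then the restriction of $\abs z$ to $A$ dominates $\abs{z|_A}$.
\end{enumerate}
\end{obs}

\begin{proof}
Restriction preserves positivity and the value at $1$. This gives $(a)$. For $(b)$ we restrict the positive functionals $\abs z\pm z$.
\end{proof}

The next lemma is known, cf.\ \cite{grivaux}. We recall its short proof.

\begin{lemma}\label{L:dense}
Let $D_1,D_2$ be dense subspaces of countably infinite dimension in a Banach space. Then some automorphism of the space maps $D_1$ onto $D_2$.
\end{lemma}

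\begin{proof}
We construct operators $R_m$ and finite-dimensional spaces $F_m\subset D_1$ with $R_m(F_m)\subset D_2$. We start with $R_0=I$ and $F_0=\{0\}$. In each step we put
$$F_{m+1}=F_m+\er d,\qquad R_{m+1}=R_m+\frac{h(\cdot)}{h(d)}\,(d'-R_md),$$
where $d\in D_1$, $d'\in D_2$ and $h$ is a bounded functional vanishing on $F_m$ but not at $d$. Then $R_{m+1}=R_m$ on $F_m$ and $R_{m+1}d=d'$. We require that $\norm{R_{m+1}-R_m}<2^{-m-2}$, so that all $R_m$ are invertible.

This can be achieved with any prescribed $d\in D_1\setminus F_m$, by taking $d'$ close to $R_md$. It can also be achieved with any prescribed $d'\in D_2\setminus R_m(F_m)$, by first choosing $h$ with $h(R_m^{-1}d')=1$ and then $d$ close to $R_m^{-1}d'$. Alternating these two choices we exhaust Hamel bases of $D_1$ and $D_2$. The limit of $(R_m)$ is the required automorphism.
\end{proof}

We will use the finite Ramsey theorem in the following form. It is obtained by dividing the range into intervals of length at most $\delta$.

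\begin{fact}\label{F:ramsey}
Let $m\in\en$ and $M,\delta>0$. The following holds for all sufficiently large $n$. Consider three functions with values in $[0,M]$, each defined either on increasing pairs or on increasing quadruples from $\{0,\dots,n\}$. Then there is a set $\Lambda\subset\{0,\dots,n\}$ with $m$ elements such that each of the functions has oscillation at most $\delta$ on the tuples from $\Lambda$.
\end{fact}

Finally, we need an elementary case of the maximal inequality.

\begin{obs}\label{O:maximal}
Let a finite set carry a sequence of partitions, each refining the next one. Let $Z$ be a subset and $\eta>0$. Then the union of those members of the partitions in which the proportion of $Z$ is at least $\eta$ has at most $\abs Z/\eta$ elements.
\end{obs}

\begin{proof}
The maximal members with this property are pairwise disjoint.
\end{proof}

\section{A signed porcupine space -- basic facts}\label{sec:space}

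Let $n\ge1$ and $q=2^n$, and let $\Fq$ be the field with $q$ elements. Put $\Omega_n=\Fq^2$ and let $\LL_n$ be the set of non-vertical lines in this plane. The slope of a line $L$ is denoted by $\sigma(L)$. Each line has $q$ points. Each point lies on exactly $q$ lines, one of each slope. Two distinct points lie on at most one common line. We fix a Hadamard matrix $(\varepsilon_n(\sigma,\kappa))_{\sigma,\kappa\in\Fq}$, i.e., a matrix with entries $\pm1$ and orthogonal rows. It exists because $q$ is a power of two.

For $0\le j\le n$ set
$$V_{n,j}=\LL_n^{\,j}\times(\Omega_n\times\Fq)^{n-j}.$$
We write its elements as $v=(L_1,\dots,L_j,(\omega_{j+1},\kappa_{j+1}),\dots,(\omega_n,\kappa_n))$. For $j'\le j$ let $V(v,j')\subset V_{n,j'}$ consist of all the elements obtained from $v$ by replacing each line $L_i$, $j'<i\le j$, by a pair from $L_i\times\Fq$. We define a vector of norm one in $\ell^1(V_{n,j'})$ by
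\begin{equation}\label{eq:phi}
\varphi(v,j')=q^{-2(j-j')}\sum_{u\in V(v,j')}\Bigl(\prod_{j'<i\le j}\varepsilon_n(\sigma(L_i),\kappa_i(u))\Bigr)e_u .
\end{equation}

A \emph{node} of type $n$ and level $j\le n$ is a sequence $\tau=(n;m_0,\dots,m_j)$ with $m_0,\dots,m_j\in\en$. Its initial segments are the nodes $\tau|j'=(n;m_0,\dots,m_{j'})$, $0\le j'\le j$. A \emph{spike} at this node is a pair $x=(\tau,v)$ with $v\in V_{n,j}$. Its type and level are those of $\tau$. Let $\Gamma$ be the countable set of all spikes and $\Gamma^{(n)}$ the set of spikes of type $n$. By $\varphi(x,j')\in\ell^1(\Gamma)$ we denote the copy of $\varphi(v,j')$ carried by the spikes at the node $\tau|j'$.

Define an operator $\theta$ on $\ell^\infty(\Gamma)$ by $\theta f(x)=\ip{\varphi(x,j-1)}{f}$ if $x$ has level $j\ge1$, and $\theta f(x)=0$ if $x$ has level $0$. Our space is
$$H=\bigl\{f\in\ell^\infty(\Gamma)\setsep (f-\theta f)|_{\Gamma^{(n)}}\in c_0(\Gamma^{(n)})\text{ for each }n,\ \lim_n\norm{f|_{\Gamma^{(n)}}}_\infty=0\bigr\}$$
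with the supremum norm.

A \emph{tree} is a finite set of nodes closed under taking initial segments. For a tree $T$ let $\Gamma_T$ be the set of spikes at its nodes and
$$H_T=\{f\in H\setsep f=\theta f\text{ outside }\Gamma_T\}.$$
The \emph{shadow} of a spike $x=(\tau,v)$ on $T$ is the vector $\varphi^T_x=\varphi(x,j')$, where $j'$ is the largest number with $\tau|j'\in T$. If there is no such number, we put $\varphi_x^T=0$.

\begin{prop}\label{P:basic}
\begin{enumerate}[$(a)$]
\item For any tree $T$, restriction to $\Gamma_T$ maps $H_T$ isometrically onto $\ell^\infty(\Gamma_T)$. Moreover, $f(x)=\ip{\varphi_x^T}{f}$ for $f\in H_T$ and $x\in\Gamma$.
\item The union of the spaces $H_T$ is dense in $H$.
\item $H^*$ is canonically isometric to $\ell^1(\Gamma)$.
\item $H$ is isometric to its $c_0$-sum $c_0(H)$, and it is isomorphic to $H\oplus\er$.
\end{enumerate}
\end{prop}

\begin{proof}
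$(a)$: By induction on the level, a function on $\Gamma_T$ has a unique extension satisfying $f=\theta f$ outside $\Gamma_T$. By \eqref{eq:phi} this extension is given by the stated formula, so it has the same norm. It vanishes on all but finitely many sets $\Gamma^{(n)}$, hence it belongs to $H$.

$(b)$: The space $H$ is the $c_0$-sum of the spaces $H^{(n)}$ formed by the restrictions to $\Gamma^{(n)}$. On $\ell^\infty(\Gamma^{(n)})$ we have $\theta^{n+1}=0$. Hence $I-\theta$ is an isomorphism of $H^{(n)}$ onto $c_0(\Gamma^{(n)})$, and it remains to use the density of finitely supported functions in $c_0(\Gamma^{(n)})$.

$(c)$: By $(a)$ the natural map $\ell^1(\Gamma)\to H^*$ is an isometry. Any functional on $H^{(n)}$ is the composition of $I-\theta$ with an element of $\ell^1(\Gamma^{(n)})$, so it is given by an element of $\ell^1(\Gamma^{(n)})$. Thus the map is onto.

$(d)$: The space $H^{(n)}$ is the $c_0$-sum of infinitely many copies of one space, indexed by $m_0$. Further, $H^{(1)}$ is isomorphic to $c_0$.
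\end{proof}

\begin{remark}
Suppose that the nodes of a sequence of spikes have the same type and level and agree up to the level $j'$, while their next entries tend to infinity. Suppose also that the spikes have the same second component $v$. Then they weak$^*$-converge to the corresponding vector $\varphi(x,j')$. If the types or the entries $m_0$ tend to infinity, the limit is zero. So the weak$^*$ closure $K$ of $\{e_x\setsep x\in\Gamma\}$ is countable, and it consists of $0$ and the vectors $\varphi(x,j')$. Thus $H$ is a function space without constants on $K$ with Choquet boundary $\Gamma$. By Proposition~\ref{P:basic}$(c)$ it is simplicial in the sense of \cite{ks}.
\end{remark}

We now come to the property of $H$ for which the signs were introduced. Let $\varphi=\varphi(x,j')$, where $x$ has level $j$. We identify the spikes in $\supp\varphi$ with the elements of $V(v,j')$. For $j'\le d\le j$ let $\PP_d$ be the partition of $\supp\varphi$ according to the coordinates with indices greater than $d$. For $j'<d\le j$ let $\PP'_d$ be the partition according to these coordinates and $\omega_d$. In the sequence
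$$\PP_{j'},\ \PP'_{j'+1},\ \PP_{j'+1},\ \dots,\ \PP'_j,\ \PP_j$$
each partition refines the next one. The first consists of singletons and the last is trivial. The members of these partitions are called \emph{cells} of $\varphi$.

Suppose that we are given a tree $T$, a number $\eta\in(0,\frac1{20}]$, a number $n$, a mapping $\lambda\colon\Gamma_T\to\Omega_n$, and a mapping $u$ of $\Gamma_T$ into the unit ball of a Hilbert space. Let $\varphi$ be a nonzero shadow on $T$ (of any type), $w$ a unit vector and $L\in\LL_n$. We use the following terminology.
\begin{itemize}
\item A spike $\zeta\in\supp\varphi$ \emph{fits} $(\varphi,w,L)$ if $\lambda(\zeta)\in L$ and $\sgn\varphi(\zeta)\ip{w}{u(\zeta)}\ge0.9$.
\item A spike $\zeta\in\supp\varphi$ is \emph{regular} for $(\varphi,w,L)$ if, in each cell of $\varphi$ containing $\zeta$, the proportion of spikes which do not fit is less than $\eta$.
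\item The shadow $\varphi$ is \emph{spread} if $\lambda$ takes each value on a part of $\supp\varphi$ of proportion at most $1-2\eta$.
\end{itemize}

\begin{lemma}\label{L:lines}
Let a spike $\zeta$ be regular both for $(\varphi,w,L)$ and for $(\varphi',w',L')$. If $\varphi$ and $\varphi'$ are spread, then $L=L'$.
\end{lemma}

\begin{proof}
Both shadows are carried by the node of $\zeta$. Denote its type by $\bar n$ and its level by $j'$. Let $\varphi$ come from a spike of level $j$ with lines $K_1,\dots,K_j$, and let $\varphi'$ come from a spike of level $j''$ with lines $K'_1,\dots,K'_{j''}$. We may assume that $j\le j''$.

We prove by induction that $K_d=K_d'$ for $j'<d\le j$. Suppose that this holds for the smaller indices. Then the cell $Z\in\PP'_d$ containing $\zeta$ is the same set for both shadows. By \eqref{eq:phi} we have on $Z$
$$\sgn\varphi=\pm\varepsilon_{\bar n}(\sigma(K_d),\kappa_d)\,\rho,\qquad \sgn\varphi'=\pm\varepsilon_{\bar n}(\sigma(K'_d),\kappa_d)\,\rho .$$
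Here the signs $\pm$ are constant on $Z$ and $\rho$ is the common product of the factors with indices below $d$. Let $U_\kappa$ be the mean of $\rho u$ over the part of $Z$ where $\kappa_d=\kappa$. These parts have equal sizes and $\norm{U_\kappa}\le1$. By regularity of $\zeta$ we get
$$\norm{\E_\kappa\,\varepsilon_{\bar n}(\sigma,\kappa)U_\kappa}\ge0.9(1-\eta)-\eta>0.8$$
both for $\sigma=\sigma(K_d)$ and for $\sigma=\sigma(K_d')$. By Bessel's inequality the squares of the left-hand sides, summed over all slopes $\sigma$, add up to at most $1$. Since $2\cdot0.8^2>1$, the lines $K_d$ and $K'_d$ have the same slope. Both contain $\omega_d(\zeta)$, so they coincide.

It follows that $\supp\varphi$ is a cell of $\varphi'$ containing $\zeta$. Using regularity once more, we see that $\lambda$ takes values in $L\cap L'$ on a part of $\supp\varphi$ of proportion greater than $1-2\eta$. As $\varphi$ is spread, $L\cap L'$ has at least two points. Hence $L=L'$.
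\end{proof}

\section{Isomorphisms with spaces containing constants}\label{sec:main}

Our main result is the following.

\begin{thm}\label{T:main}
The space $H$ is a predual of $\ell^1$, and it is not isomorphic to $A_c(X)$ for any Choquet simplex $X$.
\end{thm}

The first part is Proposition~\ref{P:basic}$(c)$. The proof of the second part occupies the remainder of this section. We assume that an isomorphism exists. First we use the order of $A_c(X)$ to produce positive functionals and positive test functions. Then we look at them inside $H$ and apply Lemma~\ref{L:lines}.

\subsection{Interlacing the two structures}

Assume that $H$ is isomorphic to $A_c(X)$. Then $X$ is metrizable. By Fact~\ref{F:ll} and Lemma~\ref{L:dense} we may identify the two spaces so that $\bigcup_TH_T$ is the union of an increasing sequence of elementary subspaces. We then have two norms on one space, and for some $C\ge1$
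$$C^{-1}\norm f_H\le\norm f_A\le C\norm f_H .$$
The dual norms, also on subspaces, satisfy the same inequalities and are denoted by the same symbols. Inequalities between elements and the constant $1$ always refer to $A_c(X)$. Values at spikes always refer to $H$.

Put $\eta=1/(20C^4)$ and fix an integer $N\ge2C^4$. Let $\delta\in(0,1)$. By $O(\delta)$ we denote any quantity whose absolute value is at most $\delta$ times a constant depending only on $C$, $\eta$ and $N$. We choose $n$ so large that $q=2^n$ satisfies $q^{-1/2}\le\delta$ and that Fact~\ref{F:ramsey} applies with $m=3N+3$ and $M=C^2$. From now on we write $\Omega$, $\LL$, $V_j$ instead of $\Omega_n$, $\LL_n$, $V_{n,j}$.

We construct trees $T_j$, nodes $\tau_j$ and elementary subspaces $A_j$ for $0\le j\le n$, starting with $T_{-1}=\emptyset$ and $A_{-1}=\{0\}$. Take a tree $T\supset T_{j-1}$ with $A_{j-1}\subset H_T$. Choose a node $\tau_j\notin T$ of type $n$ and level $j$, extending $\tau_{j-1}$ if $j\ge1$. Put $T_j=T\cup\{\tau_j\}$ and choose an elementary subspace $A_j\supset H_{T_j}$. We write $H_j=H_{T_j}$ and $\Gamma_j=\Gamma_{T_j}$, and we denote by $W_j$ the vertex set of $A_j$. Thus
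$$H_0\subset A_0\subset H_1\subset A_1\subset\dots\subset H_n\subset A_n,\qquad H_j^*=\ell^1(\Gamma_j),\qquad A_j^*=\ell^1(W_j).$$
Note that $\tau_j$ has no proper extension in $T_j$.

For $v\in V_j$ let $\epsilon_v$ be the evaluation at the spike $(\tau_j,v)$. Every $f\in A_{j-1}$ satisfies $f=\theta f$ at the node $\tau_j$. By iteration we get
\begin{equation}\label{eq:flow}
\epsilon_v=\sum_{u\in V(v,j')}\varphi(v,j')(u)\,\epsilon_u\quad\text{on }A_{j'},\qquad v\in V_j,\ j'\le j .
\end{equation}
Observe also that if $v$ is chosen uniformly in $V_j$ and then $u$ uniformly in $V(v,j')$, then $u$ is uniform in $V_{j'}$. Indeed, all points of $\Omega$ lie on the same number of lines.

\subsection{Passing to absolute values}\label{ss:moduli}

For $l<s$ and $v\in V_s$ set
$$\mu_v^l=\abs{\epsilon_v|_{A_l}}\in A_l^*.$$
This is a positive functional and $\norm{\mu^l_v}_A=\mu_v^l(1)\le C$. For $\beta\in\LL^s$ and $\alpha\in\Omega^{n-s}$ let $\xi^l_{\beta,\alpha}$ be the mean of $\mu_v^l$ over all $v\in V_s$ with $(L_1,\dots,L_s)=\beta$ and $(\omega_{s+1},\dots,\omega_n)=\alpha$. The restriction of $\xi^l_{\beta,\alpha}$ to $H_l$ is a vector in $\ell^1(\Gamma_l)$ of norm at most $C^2$. We denote its entries by $\xi^l_{\beta,\alpha}(x)$ and put
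$$\xi^l_\beta(x)=\bigl(\xi^l_{\beta,\alpha}(x)\bigr)_{\alpha}\in\ell^2(\Omega^{n-s}),\qquad x\in\Gamma_l .$$

Further, let $j<j'<l$. The restriction of any $y\in W_{l-1}$ to $H_{l-1}$ is a vector in $\ell^1(\Gamma_{l-1})$ of norm at most $C$. Let $F^l_{j,j'}(y)$ be the $\ell^1$-norm of its part carried by the spikes with level in $[j,j')$. This defines an element $F^l_{j,j'}\in A_{l-1}$ with $0\le F^l_{j,j'}\le C$.

Consider the following three functions with values in $[0,C^2]$:
\begin{align*}
\psi_1(l,s)&=\E_{v\in V_s}\,\mu_v^l(1),\\
\psi_2(l,s)&=q^{-2(n-s)}\,\E_{\beta\in\LL^s}\sum_{x\in\Gamma_l}\norm{\xi^l_\beta(x)}_2,\\
\psi_3(j,j',l,s)&=\E_{v\in V_s}\,\mu_v^l(F^l_{j,j'}).
\end{align*}
By Fact~\ref{F:ramsey} there is a set $\Lambda\subset\{0,\dots,n\}$, enumerated as
$$r<l_1<s_1<i_1<l_2<s_2<i_2<\dots<l_N<s_N<i_N<t<s,$$
on which each of them has oscillation at most $\delta$. The letters $r,t,s$ keep this meaning from now on.

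The next lemma says that absolute values satisfy the relations \eqref{eq:flow} with the signs erased, up to a small error.

\begin{lemma}\label{L:erase}
\begin{enumerate}[$(a)$]
\item $\psi_3\le2\delta$ on the quadruples from $\Lambda$.
\item Let $1\le k\le N$, $l=l_k$ and $s'=s_k$. For $\beta=(L_1,\dots,L_s)$ put $\beta'=(L_1,\dots,L_{s'})$ and $B=L_{s'+1}\times\dots\times L_s$. Then
$$\E_{\beta\in\LL^s,\,\alpha\in\Omega^{n-s}}\Bigl\|\xi^t_{\beta,\alpha}|_{A_l}-\frac1{\abs B}\sum_{\gamma\in B}\xi^l_{\beta',(\gamma,\alpha)}\Bigr\|_A\le2\delta .$$
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$: Take $j<j'<j''<t$ in $\Lambda$. Then
$$\psi_3(j',j'',t,s)=\psi_3(j,j'',t,s)-\psi_3(j,j',t,s)\le\delta .$$
So one value is at most $\delta$, and hence all values are at most $2\delta$.

$(b)$: For $v\in V_s$ we have
$$\mu_v^t|_{A_l}\ge\mu_v^l\qquad\text{and}\qquad \E_{u\in V(v,s')}\,\mu_u^l\ge\mu_v^l .$$
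The first inequality follows from Observation~\ref{O:order}$(b)$ and the second one from \eqref{eq:flow}. The norm of a positive functional is its value at $1$. Hence the mean norms of the two differences are $\psi_1(t,s)-\psi_1(l,s)$ and $\psi_1(l,s')-\psi_1(l,s)$. Both are at most $\delta$. It remains to subtract and to average over $\kappa_{s+1},\dots,\kappa_n$.
\end{proof}

\subsection{Test functions}

We need positive functions which detect the functionals $\xi^{l_k}_{\beta',\alpha}$ and which are almost disjoint for different values of $k$. For $\alpha\in\Omega^{n-s_k}$ we index the entries of $\alpha$ by $s_k+1,\dots,n$. In particular, $\alpha_{i_k}$ is defined.

\begin{lemma}\label{L:test}
There are nonnegative elements $\chi_{k,\alpha}\in A_{l_k-1}\subset H_{l_k}$, for $1\le k\le N$ and $\alpha\in\Omega^{n-s_k}$, with the following properties.
\begin{enumerate}[$(a)$]
\item $\sum_\alpha\chi_{k,\alpha}\le C$, and $\sum_\alpha\abs{\chi_{k,\alpha}(x)}\le C^2$ for each $x\in\Gamma$.
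\item The numbers
$$D_k(x)=\max_{\omega\in\Omega}\sum_{\alpha:\ \alpha_{i_k}=\omega}\abs{\chi_{k,\alpha}(x)}$$
satisfy $\sum_{k=1}^ND_k(x)\le C^2$ for each $x\in\Gamma$.
\item $\E_{\beta'\in\LL^{s_k},\,\alpha\in\Omega^{n-s_k}}\ \xi^{l_k}_{\beta',\alpha}(\chi_{k,\alpha})\ge1-O(\delta)$ for each $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in V_r$ let $b_u\in H_r$ be equal to $1$ at $(\tau_r,u)$ and to $0$ at the other points of $\Gamma_r$. If $z$ is a functional on a space containing $H_r$, we put $Mz=(z(b_u))_{u\in V_r}$. Then $\norm{Mz}_1\le\norm z_H$. For a spike $x=(\tau,v)$ we have $Me_x=\varphi(v,r)$ if $\tau_r$ is an initial segment of $\tau$, and $Me_x=0$ otherwise. For $Z\subset V_r$ write
$$\norm z_Z=\sum_{u\in Z}\abs{Mz(u)}.$$
This is a seminorm in $z$, and $\norm y_{V_r}\le C$ for $y\in W_j$, $j\ge r$.

Given $k$, $\alpha\in\Omega^{n-s_k}$ and $\pi\in\Omega^N$, set
\begin{align*}
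Z_k(\alpha)&=\{u\in V_r\setsep \omega_i(u)=\alpha_i\text{ for all }i>s_k\},\\
Z_k(\alpha,\pi)&=\{u\in Z_k(\alpha)\setsep \omega_{i_m}(u)\ne\pi_m\text{ for all }m<k\}.
\end{align*}
We define $\chi_{k,\alpha}\in A_{l_k-1}$ by
$$\chi_{k,\alpha}(y)=\min_\pi\norm y_{Z_k(\alpha,\pi)},\qquad y\in W_{l_k-1}.$$

$(a)$: The sets $Z_k(\alpha)$ are disjoint for distinct $\alpha$, which gives the first inequality. Hence $\norm{\sum_\alpha\pm\chi_{k,\alpha}}_A\le C$ for any choice of signs. Passing to the norm of $H$ we get the second one.

$(b)$: For $Z\subset V_r$ let $g_Z\in A_r$ be given by $g_Z(y)=\norm y_Z$, $y\in W_r$. By Observation~\ref{O:order}$(a)$ and convexity, $\norm y_Z\le y(g_Z)$ for $y\in W_j$ and $j\ge r$. Therefore $\chi_{k,\alpha}\le g_{Z_k(\alpha,\pi)}$ for each $\pi$.

Fix $\pi$. The sets $Z_k(\alpha,\pi)$, where $k$ is arbitrary and $\alpha_{i_k}=\pi_k$, are pairwise disjoint. Indeed, for a fixed $k$ this is clear. If $m<k$, then $\omega_{i_m}=\pi_m$ on the sets with index $m$, while $\omega_{i_m}\ne\pi_m$ on the sets with index $k$. Consequently
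$$\sum_{k=1}^N\ \sum_{\alpha:\ \alpha_{i_k}=\pi_k}\chi_{k,\alpha}\le C .$$
As in $(a)$, the sum of the absolute values of these functions at any spike $x$ is at most $C^2$. It remains to choose $\pi$ realizing the maxima in $D_1(x),\dots,D_N(x)$.

$(c)$: Put $l=l_k$. Let $F=F^l_{r,i_{k-1}}$ if $k\ge2$ and $F=0$ if $k=1$. Given $\pi$, let $Z$ be the set of those $u\in V_r$ for which $\omega_{i_m}(u)=\pi_m$ for some $m<k$. If $k\ge2$ and $x$ is a spike of level at least $i_{k-1}$, then $\norm{e_x}_Z\le N/q$. Indeed, if $Me_x\neq0$, then each coordinate $\omega_{i_m}$, $m<k$, is uniformly distributed on a line with respect to $\abs{Me_x}$. Further, $Me_x=0$ if the level of $x$ is less than $r$. Expanding $y|_{H_{l-1}}$ in $\ell^1(\Gamma_{l-1})$ we obtain $\norm y_Z\le F(y)+CN/q$ for $y\in W_{l-1}$. Hence
\begin{equation}\label{eq:slab}
\norm y_{Z_k(\alpha)}\le\chi_{k,\alpha}(y)+F(y)+CN/q,\qquad y\in W_{l-1}.
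\end{equation}

Let $v\in V_{s_k}$ and let $\alpha$ be the sequence of its coordinates $\omega_i$, $i>s_k$. Put
$$f_v=\sum_{u\in V(v,r)}\sgn\bigl(\varphi(v,r)(u)\bigr)\,b_u\in H_r .$$
Then $\epsilon_v(f_v)=1$. Since $V(v,r)\subset Z_k(\alpha)$, it follows from \eqref{eq:slab} that $\pm f_v\le\chi_{k,\alpha}+F+CN/q$. Thus
$$1=\epsilon_v(f_v)\le\mu_v^l(\chi_{k,\alpha})+\mu_v^l(F)+C^2N/q .$$
We conclude by averaging over $v$ and using Lemma~\ref{L:erase}$(a)$.
\end{proof}

\subsection{Back in the space without constants}

Let $\nu$ be the measure on the set of pairs $(\beta,x)\in\LL^s\times\Gamma_t$ given by
$$\nu(\{(\beta,x)\})=a\,\abs{\LL}^{-s}\norm{\xi^t_\beta(x)}_2,\qquad\text{where }a=q^{-2(n-s)}.$$
Its total mass is $\psi_2(t,s)\le C^2$. We consider only pairs of positive mass, and for them we put $w_{\beta,x}=\xi_\beta^t(x)/\|\xi_\beta^t(x)\|_2$. It is important that $\nu$ does not depend on $k$.

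\begin{prop}\label{P:key}
For each $k\in\{1,\dots,N\}$ we have
$$\int D_k(x)\di\nu(\beta,x)\ge0.9-O(\delta).$$
\end{prop}

\begin{proof}
Put $l=l_k$, $s'=s_k$ and $i=i_k$, and let $\beta'$ and $B$ be as in Lemma~\ref{L:erase}$(b)$. If $\beta$ is chosen uniformly, then $B$ is a random subset of $G=\Omega^{s-s'}$ independent of $\beta'$. The entries of $\gamma\in G$ are indexed by $s'+1,\dots,s$, and $i$ is among these indices. By the properties of lines, for distinct $\gamma,\gamma'\in G$ we have
\begin{equation}\label{eq:design}
\mathbb P(\gamma\in B)=p:=q^{-(s-s')},\qquad\mathbb P(\gamma,\gamma'\in B)\le p/q .
\end{equation}
Put $a'=q^{-2(n-s')}$ and note that $a/\abs B=a'/p$.

For $\zeta\in\Gamma_l$ and $\gamma\in G$ let $z_\gamma(\zeta)=(\xi^l_{\beta',(\gamma,\alpha)}(\zeta))_\alpha\in\ell^2(\Omega^{n-s})$. Set
$$R(\zeta)=\Bigl(\sum_{\gamma\in G}\norm{z_\gamma(\zeta)}_2^2\Bigr)^{1/2},\qquad S(\zeta)=\sum_{\gamma\in G}\norm{z_\gamma(\zeta)}_2 .$$
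Then
\begin{equation}\label{eq:RS}
a'\,\E_{\beta'}\sum_\zeta R(\zeta)=\psi_2(l,s'),\qquad a'\,\E_{\beta'}\sum_\zeta S(\zeta)\le C^2 .
\end{equation}
Choose $\gamma^*(\zeta)\in G$ maximizing $\norm{z_\gamma(\zeta)}_2$. Let $\lambda(\zeta)\in\Omega$ be its entry with index $i$, and let $u(\zeta)=z_{\gamma^*(\zeta)}(\zeta)/R(\zeta)$ (or $u(\zeta)=0$ if $R(\zeta)=0$). All these objects depend on $\beta'$, but not on $B$.

For $x\in\Gamma_t$ let $\varphi_x$ be the shadow of $x$ on $T_l$. Let $\widetilde\nu$ be the measure on triples $(\beta,x,\zeta)$ with
$$\widetilde\nu(\{(\beta,x,\zeta)\})=\nu(\{(\beta,x)\})\abs{\varphi_x(\zeta)}.$$
Its total mass is at most $\psi_2(t,s)$. We proceed in five steps.

\medskip

{\tt Step 1:} If $g$ assigns to each pair $(\beta,\zeta)$ a vector in the unit ball of $\ell^2(\Omega^{n-s})$, then
\begin{multline*}
\int\sgn\varphi_x(\zeta)\ip{w_{\beta,x}}{g(\beta,\zeta)}\di\widetilde\nu\\
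=a'\,\E_{\beta'}\sum_\zeta\frac1p\,\E_B\Bigl\langle\sum_{\gamma\in B}z_\gamma(\zeta),g(\beta,\zeta)\Bigr\rangle+O(\delta).
\end{multline*}

\medskip

Indeed, the left-hand side equals $a\,\E_\beta\sum_\zeta\langle\sum_x\varphi_x(\zeta)\xi^t_\beta(x),g(\beta,\zeta)\rangle$. By Proposition~\ref{P:basic}$(a)$, the vector $\sum_x\xi^t_{\beta,\alpha}(x)\varphi_x$ represents the restriction of $\xi^t_{\beta,\alpha}$ to $H_l$. We replace it by the corresponding mean over $B$ from Lemma~\ref{L:erase}$(b)$. Since $\norm\cdot_2\le\norm\cdot_1$, the error is at most $2C\delta$.

\medskip

{\tt Step 2:} There is a mapping $g$ as in Step 1 such that the function
$$c(\beta,x,\zeta)=\sgn\varphi_x(\zeta)\ip{w_{\beta,x}}{g(\beta,\zeta)}\le1$$
satisfies $\int(1-c)\di\widetilde\nu=O(\delta)$. Moreover, if $c(\beta,x,\zeta)\ge0.9$, then $\gamma^*(\zeta)\in B$ and $g(\beta,\zeta)=u(\zeta)$.

\medskip

We fix $\beta'$ and $\zeta$ and omit them from the notation. Choose $\gamma_B\in B$ maximizing $\norm{z_\gamma}_2$ over $\gamma\in B$. Put $g=z_{\gamma_B}/R$ if $0<S\le\sqrt q\,R$, and $g=0$ otherwise. We have
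\begin{align*}
\Bigl\langle\sum_{\gamma\in B}z_\gamma,z_{\gamma_B}\Bigr\rangle
&\ge\norm{z_{\gamma_B}}_2^2-\sum_{\gamma\in B\setminus\{\gamma_B\}}\norm{z_\gamma}_2\norm{z_{\gamma_B}}_2\\
&\ge\sum_{\gamma\in B}\norm{z_\gamma}_2^2-\sum_{\gamma,\gamma'\in B,\ \gamma\ne\gamma'}\norm{z_\gamma}_2\norm{z_{\gamma'}}_2 .
\end{align*}
The first inequality follows from the Cauchy--Schwarz inequality. In the second one, where the last sum runs over ordered pairs, we used that $\norm{z_\gamma}_2^2\le\norm{z_\gamma}_2\norm{z_{\gamma_B}}_2$ for $\gamma\in B$. By \eqref{eq:design} the mean of the last expression is at least $p(R^2-S^2/q)$. Hence
$$\frac1p\,\E_B\Bigl\langle\sum_{\gamma\in B}z_\gamma,g\Bigr\rangle\ge R-\frac S{\sqrt q}.$$
This holds also in the case $g=0$, as then the right-hand side is not positive. Using Step 1, \eqref{eq:RS} and the choice of $\Lambda$ we deduce that
$$\int c\di\widetilde\nu\ge\psi_2(l,s')-O(\delta)\ge\psi_2(t,s)-O(\delta).$$
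This gives the first assertion. If $c\ge0.9$, then $\norm{z_{\gamma_B}}_2\ge0.9R>0$. At most one element of $G$ satisfies this inequality, so $\gamma_B=\gamma^*$. This gives the second assertion.

We call a triple \emph{good} if $c\ge0.9$. The remaining triples have $\widetilde\nu$-measure $O(\delta)$.

\medskip

{\tt Step 3:} Let $f(\beta,\zeta)\in[0,1]$ vanish whenever $\gamma^*(\zeta)\notin B$. Assume that, for all $\beta'$ and $\zeta$, the mean of $f$ over those $B$ which contain $\gamma^*(\zeta)$ is at most $1/q$. Then $\int f\di\widetilde\nu=O(\delta)$.

\medskip

By Step 2 we have $\int f\di\widetilde\nu=\int fc\di\widetilde\nu+O(\delta)$. We apply Step 1 to the mapping $fg$. For fixed $\beta'$ and $\zeta$ we get
$$\frac1p\,\E_B\Bigl\langle\sum_{\gamma\in B}z_\gamma,fg\Bigr\rangle
\le\E_{B\ni\gamma^*}\Bigl(f\norm{z_{\gamma^*}}_2+\sum_{\gamma\in B\setminus\{\gamma^*\}}\norm{z_\gamma}_2\Bigr)\le\frac{2S}q .$$
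The second inequality follows from the assumption on $f$ and from \eqref{eq:design}. It remains to use \eqref{eq:RS}.

\medskip

{\tt Step 4:} One can choose points $\omega(\beta,x)\in\Omega$ such that
$$\widetilde\nu(\{(\beta,x,\zeta)\setsep\lambda(\zeta)\ne\omega(\beta,x)\})\le2\eta C^2+O(\delta).$$

\medskip

For each $\beta'$ we use the terminology of Lemma~\ref{L:lines} with the tree $T_l$ and the mappings $\lambda$ and $u$. If $(\beta,x,\zeta)$ is good, then $\zeta$ fits $(\varphi_x,w_{\beta,x},L_i)$ by Step 2. Call a triple \emph{excellent} if, in each cell of $\varphi_x$ containing $\zeta$, the proportion of spikes $\zeta'$ for which $(\beta,x,\zeta')$ is not good is less than $\eta$. Since singletons are cells, an excellent triple is good. Moreover, $\zeta$ is then regular for $(\varphi_x,w_{\beta,x},L_i)$. As $\abs{\varphi_x}$ is constant on its support, Observation~\ref{O:maximal} shows that the triples which are not excellent have measure $O(\delta)$.

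Fix $\beta'$ and $\zeta$. By Lemma~\ref{L:lines}, all the excellent triples $(\beta,x,\zeta)$ with this $\beta'$ and with $\varphi_x$ spread have the same line $L_i$. We denote it by $L(\beta',\zeta)$; if there is no such triple, we take any line. Let $f$ be the indicator function of the condition
$$\gamma^*(\zeta)\in B\quad\text{and}\quad L_i=L(\beta',\zeta).$$
Given that $\gamma^*(\zeta)\in B$, the line $L_i$ is uniformly distributed among the $q$ lines through $\lambda(\zeta)$. So Step 3 applies to $f$. We conclude that all the triples with $\varphi_x$ spread have measure $O(\delta)$.

If $\varphi_x$ is nonzero and not spread, let $\omega(\beta,x)$ be the value taken by $\lambda$ on a part of $\supp\varphi_x$ of proportion greater than $1-2\eta$. Otherwise choose $\omega(\beta,x)$ arbitrarily. The assertion follows, since the mass of $\widetilde\nu$ is at most $C^2$.

\medskip

{\tt Step 5:} The required estimate holds.

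\medskip

For $\alpha\in\Omega^{n-s}$ put $\chi_{B,\alpha}=\sum_{\gamma\in B}\chi_{k,(\gamma,\alpha)}$. By Lemma~\ref{L:test}$(a)$ we have $0\le\chi_{B,\alpha}\le C$. Then
\begin{align*}
1-O(\delta)&\le\E_{\beta,\alpha}\frac1{\abs B}\sum_{\gamma\in B}\xi^l_{\beta',(\gamma,\alpha)}(\chi_{k,(\gamma,\alpha)})
\le\E_{\beta,\alpha}\frac1{\abs B}\sum_{\gamma\in B}\xi^l_{\beta',(\gamma,\alpha)}(\chi_{B,\alpha})\\
&\le\E_{\beta,\alpha}\,\xi^t_{\beta,\alpha}(\chi_{B,\alpha})+2C\delta
\le\int\sum_\alpha\abs{\chi_{B,\alpha}(x)}\di\nu+2C\delta .
\end{align*}
The first inequality is Lemma~\ref{L:test}$(c)$. The second one follows from positivity and the third one from Lemma~\ref{L:erase}$(b)$. In the last one we expand $\xi^t_{\beta,\alpha}$ in $\ell^1(\Gamma_t)$ and use that $|\xi^t_{\beta,\alpha}(x)|\le\|\xi^t_\beta(x)\|_2$.

We split $B$ according to whether $\gamma_i=\omega(\beta,x)$ or not. As the test functions belong to $H_l$, Proposition~\ref{P:basic}$(a)$ yields
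$$\sum_\alpha\abs{\chi_{B,\alpha}(x)}\le D_k(x)+\sum_\zeta\abs{\varphi_x(\zeta)}Q(\beta,x,\zeta),$$
where
$$Q(\beta,x,\zeta)=\sum_{\gamma\in B,\ \gamma_i\ne\omega(\beta,x)}\ \sum_\alpha\abs{\chi_{k,(\gamma,\alpha)}(\zeta)}\le C^2 .$$
It remains to estimate $\int Q\di\widetilde\nu$. Define
$$f(\beta,\zeta)=C^{-2}\sum_{\gamma\in B\setminus\{\gamma^*(\zeta)\}}\ \sum_\alpha\abs{\chi_{k,(\gamma,\alpha)}(\zeta)}\quad\text{if }\gamma^*(\zeta)\in B,$$
and $f(\beta,\zeta)=0$ otherwise. By Lemma~\ref{L:test}$(a)$ and \eqref{eq:design}, this function satisfies the assumptions of Step 3. If a triple is good and $\lambda(\zeta)=\omega(\beta,x)$, then $Q\le C^2f$. By Steps 2 and 4 the other triples have measure at most $2\eta C^2+O(\delta)$. Therefore
$$\int Q\di\widetilde\nu\le2\eta C^4+O(\delta)=0.1+O(\delta),$$
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assuming that an isomorphism exists, we sum the estimates from Proposition~\ref{P:key} and use Lemma~\ref{L:test}$(b)$. We get
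$$N\bigl(0.9-O(\delta)\bigr)\le\int\sum_{k=1}^ND_k(x)\di\nu\le C^2\psi_2(t,s)\le C^4 .$$
The constant in $O(\delta)$ does not depend on $\delta$ or $n$, and $N\ge2C^4$. For $\delta$ small enough this is a contradiction.
\end{proof}

\section{Final remarks}\label{sec:final}

Let $H_\ce$ be defined in the same way as $H$, but with complex scalars. The proof of Proposition~\ref{P:basic} shows that its dual is isometric to the complex space $\ell^1(\Gamma)$. Recall also that the non-unital simplex spaces of Effros \cite{effros} consist of the functions in $A_c(X)$ vanishing at a given extreme point.

\begin{cor}\label{C:variants}
Let $X$ be a Choquet simplex.
\begin{enumerate}[$(a)$]
\item $H$ is not isomorphic to a closed subspace of finite codimension in $A_c(X)$. In particular, it is not isomorphic to a non-unital simplex space.
\item $H_\ce$ is not isomorphic, even as a real space, to the space $A_c(X,\ce)$ of complex affine continuous functions.
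\item If $A_c(X)$ contains a complemented copy of $H$, then $H$ contains no complemented copy of $A_c(X)$.
\end{enumerate}
\end{cor}

\begin{proof}
In each case we use Proposition~\ref{P:basic}$(d)$ and Theorem~\ref{T:main}.

$(a)$: Otherwise $A_c(X)$ would be isomorphic to $H\oplus\er^m$ for some $m$, and hence to $H$.

$(b)$: As a real space, $H_\ce$ is isomorphic to $H\oplus H$ and hence to $H$. Further, $A_c(X,\ce)$ is isomorphic to $A_c(X)\oplus_\infty A_c(X)$. The latter is an $L^1$-predual whose unit ball has an extreme point, so it is a simplex space.

$(c)$: Otherwise the two spaces would be isomorphic by the Pe\l czy\'nski decomposition method, since $H$ is isometric to $c_0(H)$.
\end{proof}

By \cite{ll} there are simplex spaces containing $H$ as a $1$-complemented subspace. Assertion $(c)$ says that each of them has some additional structure which cannot be found in $H$ as a complemented part. The proof indicates what this structure is: it comes from the absolute values of the representing measures.

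The space $H_\ce$ is the complexification of a real space. It would be interesting to know whether complex phases in place of signs can destroy this property as well, which would give an isomorphic version of the example from \cite{wulbert}.

\begin{ques}
Is there a complex predual of $\ell^1$ which is not isomorphic to its complex conjugate?
\end{ques}

Further, our argument uses that every finite-dimensional subspace is almost contained in a finite-dimensional subspace $H_T$ on which all shadows have the form \eqref{eq:phi}. We do not see how to transfer this to ultrapowers.

\begin{ques}
Is some ultrapower of $H$ isomorphic to a simplex space?
\end{ques}

\end{document}
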